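\documentclass{amsart}
\usepackage{enumerate}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{{\mathcal M}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\ZI}{{\mathbb Z_I}}

\numberwithin{equation}{section}

\begin{document}

\title{Banach--Saks properties of symmetric operator spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $E$ be a separable symmetric function space and let $E(\M)$ be the associated operator space over a semifinite von Neumann algebra. We prove that the weak Banach--Saks property, the $p$-Banach--Saks property and property $(S_p)$ of Knaust and Odell pass from $E$ to $E(\M)$, and that so does every rate of growth for sums of weakly null subsequences. No Fatou property, convexity or hyperfiniteness is assumed. Moreover, each property is characterised by its restriction to disjoint sequences together with explicit conditions on $E$. This solves a problem of Czerwi\'nska and Kami\'nska for the spaces $E(\M)$, removes the Fatou assumption from a theorem of Dodds, Dodds and Sukochev, and replaces the sufficient conditions of Lust-Piquard and Sukochev by necessary and sufficient ones. As applications, we obtain a formula for the Banach--Saks index and the exact Banach--Saks rate of $L_{2,r}(\M)$ for $2\le r<\infty$.
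\end{abstract}

\maketitle

\section{Introduction}

In 1930, Banach and Saks \cite{BS} proved that every weakly null sequence in $L_p(0,1)$, $1<p<\infty$, has a subsequence $(x_k)$ with
\begin{equation}\label{wbs}
\Big\|\sum_{k=1}^nx_k\Big\|=o(n).
\end{equation}
The case $p=1$ is due to Szlenk \cite{Sz}. A Banach space in which every weakly null sequence has a subsequence satisfying \eqref{wbs} is said to have the \emph{weak Banach--Saks property}. If $o(n)$ can be replaced by $O(\psi(n))$ for a given $\psi:\mathbb N\to[1,\infty)$, we say that the space has property $(BS_\psi)$. For $\psi(n)=n^{1/p}$ this is the \emph{$p$-Banach--Saks property}. The stronger \emph{property $(S_p)$} of Knaust and Odell \cite{KO} asks for a subsequence and a constant $C$ such that
$$\Big\|\sum_ka_kx_k\Big\|\le C\|a\|_p$$
for all finitely supported scalar sequences $a$. The \emph{disjoint} version of each of these properties in a function space is obtained by considering only weakly null sequences of disjointly supported functions.

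Throughout, $I=(0,\alpha)$ with $\alpha=1$ or $\alpha=\infty$, and $E$ is a separable symmetric Banach function space on $I$. By $\M$ we denote a von Neumann algebra with a faithful normal semifinite trace $\tau$ such that $\tau(1)\le\alpha$. The question addressed in this paper is whether the properties above pass from $E$ to the symmetric operator space $E(\M)$, and for which $E$ they hold.

Dodds, Semenov and Sukochev \cite{DSS} showed that, if $E$ has the Fatou property, then the weak Banach--Saks property of $E$ is equivalent to its disjoint version. Under the same assumption, Dodds, Dodds and Sukochev \cite{DDS} proved that it passes to $E(\M)$. Without the Fatou property, the disjoint version is not sufficient even for $E$ itself. This was investigated for Marcinkiewicz spaces in \cite{DSS,AS}, and in connection with martingale differences in \cite{AKS}.

The $p$-Banach--Saks property of function spaces, and its relation to type, convexity and Boyd indices, was studied in \cite{SS,ASS}. In the noncommutative setting it is known for $L_p(\M)$, $1<p\le2$, and for $E(\M)$ when $E$ is $p$-convex and has finite concavity \cite{HRS,DDS}. Lust-Piquard and Sukochev \cite{LPS} gave further sufficient conditions, for $E$ lying between two reflexive Lebesgue spaces. Czerwi\'nska and Kami\'nska \cite[Section 18]{CK} survey these results and pose the problem of characterising property $(S_p)$ for $E(\M)$ and for the unitary ideals $C_E$. For the ideals, Arazy's description of basic sequences \cite{Ar} reduces such questions to $\ell_2\oplus E$, so we concentrate on $E(\M)$. Property $(S_p)$ for $L_p(\M)$, $1<p<2$, which was asked about in \cite{HRS}, is proved in the recent paper \cite{HZ}.

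Our first main result settles the case of the weak Banach--Saks property. Let $\sigma_sf(t)=f(t/s)$, let $E^{\times\times}$ be the K\"othe bidual of $E$, and set
$$I_0=(0,1)\ \mbox{ if }E\subset L_1(I),\qquad I_0=(0,\infty)\ \mbox{ otherwise}.$$
See Section \ref{prelim} for the remaining notation.

\begin{theorem}\label{main1} The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $E$ has the weak Banach--Saks property.
\item $E(\M)$ has the weak Banach--Saks property for every $\M$.
\item $E$ has the disjoint weak Banach--Saks property, and every decreasing function $0\le f\in E^{\times\times}$ satisfies
\begin{equation}\label{dil}
\lim_{s\to0}\|\sigma_sf\|_{E^{\times\times}}=0,\qquad \lim_{s\to\infty}\frac1s\|\chi_{I_0}\sigma_sf\|_{E^{\times\times}}=0.
\end{equation}
\end{enumerate}
\end{theorem}

If $E$ has the Fatou property, then \eqref{dil} is automatic (Remark \ref{fatou}). Thus Theorem \ref{main1} contains the results of \cite{DSS} and \cite{DDS} quoted above.

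Our second main result deals with arbitrary rates. Define
$$\beta_E(n)=\sup\Big\|\Big(\sum_{k=1}^nh(t,\omega_k)^2\Big)^{1/2}\Big\|_{E(I\times(0,1)^n)},$$
where the supremum is over all $h\ge0$ on $I\times(0,1)$ with $\|h\|_E\le1$. If $\inf_n\psi(n)/n>0$, then every Banach space has $(BS_\psi)$, so we exclude this case.

\begin{theorem}\label{main2} Let $\inf_n\psi(n)/n=0$. The following conditions are equivalent.
\begin{enumerate}[{\rm (i)}]
\item $E$ has $(BS_\psi)$.
\item $E(\M)$ has $(BS_\psi)$ for every $\M$.
\item $E$ has disjoint $(BS_\psi)$, its upper Boyd index $q_E$ is finite, and $\beta_E(n)=O(\psi(n))$.
\end{enumerate}
\end{theorem}

For powers, the condition on $\beta_E$ takes a simple form, and we can treat $(S_p)$ as well. Since $\beta_E(n)\ge\sqrt n$, only $p\le2$ can occur. We write $f\otimes a$ for the disjoint sum of the functions $a_kf$.

\begin{theorem}\label{main3} Let $1<p\le2$ and let $\mathcal P$ be either the $p$-Banach--Saks property or $(S_p)$. The following conditions are equivalent.
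\begin{enumerate}[{\rm (i)}]
\item $E$ has $\mathcal P$.
\item $E(\M)$ has $\mathcal P$ for every $\M$.
\item $E$ has disjoint $\mathcal P$, $q_E<\infty$, and there is a constant $C$ such that
\begin{enumerate}[{\rm (a)}]
\item $\|\sigma_n\|_{E\to E}\le Cn^{1/p}$ for all $n$, if $p<2$ and $\mathcal P$ is the $p$-Banach--Saks property;
\item $\|f\otimes a\|_E\le C\|a\|_p\|f\|_E$ for all $f\in E$ and finitely supported $a$, if $p<2$ and $\mathcal P$ is $(S_p)$;
\item $\|g\|_E\le C\|f\|_E$ for all $f,g\in E$ with $|g|^2\prec\prec|f|^2$, if $p=2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Theorem \ref{main3} answers the question of \cite{CK} for $E(\M)$. It also shows that no hypothesis beyond the $p$-Banach--Saks property of $E$ is needed in \cite{LPS}. The necessity of conditions on the Boyd indices goes back to \cite{SS,ASS}. As far as we know, the equivalences of (i) and (iii) in these three theorems have not appeared before in this generality, even for function spaces.

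A weakly null sequence in a function space can be replaced by martingale differences, but a general $\M$ has no filtration by finite dimensional subalgebras. The subsequence splitting lemma is also unavailable without the Fatou property. In Section \ref{decomp section} we find a substitute for both. After removing an almost disjoint part, a subsequence takes the form $(U_kf)$, where $f\in E^{\times\times}$ is a single function and the linear maps $U_k$ satisfy the $L_1$, $L_2$, $L_q$ and $L_\infty$ bounds of martingale differences. Estimating a sum by interpolation between such bounds is the technique of the disjointification inequalities in \cite[Lemma 3.5]{ASS} and \cite[Theorem 1.1]{JSZZ}, and we apply it separately at each scale. The converse estimates come from conditionally independent copies, the model sequences of Aldous \cite{Al}. Theorems \ref{main1}, \ref{main2} and \ref{main3} are proved in Sections \ref{weak section}, \ref{rate section} and \ref{power section} respectively. Section \ref{examples} contains applications.

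\section{Preliminaries}\label{prelim}

\subsection{Singular values and submajorization}
For a $\tau$-measurable operator $x$, let $\mu(t,x)$, $t>0$, be its singular value function \cite{FK}. For a measurable function this is the decreasing rearrangement of the modulus. Set
$$K(s,x)=\int_0^s\mu(t,x)\,dt.$$
For each $s>0$ this is a norm on $L_1(\M)+\M$, and $K(s,x)\le s^{1-1/r}\|x\|_r$ for $1\le r\le\infty$. We write $y\prec\prec x$ if $K(s,y)\le K(s,x)$ for all $s$.

The map $x\mapsto x\otimes1$ into $\M\bar\otimes L_\infty(0,1)$ preserves singular values, and all our properties pass to subspaces. \emph{In the proofs we therefore assume that $\M$ is atomless.}

\subsection{Symmetric spaces}
The following facts can be found in \cite{KPS,LT,DDP}. We have $L_1\cap L_\infty\subset E\subset L_1+L_\infty$ continuously. Since $E$ is separable, its norm is order continuous and $E^*$ is the K\"othe dual $E^\times$. Moreover, $E$ embeds isometrically into $F:=E^{\times\times}$, which has the Fatou property.

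Functions on $I$ are extended by zero. For an operator, or a function on any measure space, we set $\|x\|_E=\|\mu(x)\chi_I\|_E$ whenever $\mu(x)\chi_I\in E$, and similarly for $F$. Then $E(\M)=\{x:\mu(x)\in E\}$ is a Banach space. Both norms are given by
\begin{equation}\label{dual}
\|x\|=\sup\Big\{\int_I\mu(x)\mu(w):\ \|w\|_{E^\times}\le1\Big\}.
\end{equation}
In particular, they are monotone with respect to $\prec\prec$, and averaging a function over some of its variables is a contraction. The function $\varphi(t)=\|\chi_{(0,t)}\|_E$ tends to $0$ as $t\to0$.

Put $\|\sigma_s\|=\sup\{\|\sigma_sf\|_E:f\in E,\ \|f\|_E\le1\}$, so that $\|\sigma_s\|\le\max\{1,s\}$. The Boyd indices are
$$p_E=\lim_{s\to\infty}\frac{\log s}{\log\|\sigma_s\|},\qquad q_E=\lim_{s\to0}\frac{\log s}{\log\|\sigma_s\|}.$$
We have $q_E<\infty$ if and only if $\|\sigma_s\|<1$ for some $s<1$. If this holds and $\alpha=\infty$, then $\varphi$ is unbounded. We have $p_E>1$ if and only if $\|\sigma_s\|<s$ for some $s>1$. In that case $f^{**}(t):=K(t,f)/t$ satisfies $\|f^{**}\|_E\lesssim\|f\|_E$. Here and below, the constants implicit in $\lesssim$ depend only on $E$ and on fixed exponents.

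\subsection{Weak compactness}
We use Akemann's criterion \cite[Theorem III.5.4]{T} in the following form. If $(x_k)$ is weakly null in $L_1(\M)$, then there is a normal positive functional $\phi$ such that for every $\varepsilon>0$ there is $\delta>0$ with
$$\|z\|_\infty\le1,\quad \phi(z^*z+zz^*)\le\delta\quad\Longrightarrow\quad\sup_k|\tau(x_kz)|\le\varepsilon.$$

\begin{lemma}\label{compact}
\begin{enumerate}[{\rm (i)}]
\item If $(x_k)$ is weakly null in $E(\M)$, then $\sup_kK(s,x_k)\to0$ as $s\to0$.
\item If $(x_k)$ is weakly null in $L_1(\M)$ and $\varepsilon>0$, then there is $T<\infty$ such that $\int_T^\infty\mu(x)\le\varepsilon$ for every $x$ in the convex hull of $(x_k)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Otherwise $K(2^{-i},x_{k_i})>\varepsilon$ for some $\varepsilon>0$ and some indices $k_i$. Since $\M$ is atomless, there are contractions $z_i$, with supports of trace at most $2^{-i}$, such that $|\tau(x_{k_i}z_i)|>\varepsilon$. The supremum $e$ of all their left and right supports has finite trace, so $(ex_ke)$ is weakly null in $L_1(\M)$. On the other hand, $z_i=ez_ie$, and $\phi(z_i^*z_i+z_iz_i^*)\to0$ for every normal $\phi$. This contradicts the criterion.

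(ii) Choose a projection $e$ of finite trace with $\phi(e^\perp)\le\delta/2$. The criterion gives $\|e^\perp xe^\perp\|_1\le\varepsilon$ on the convex hull. Since $x-e^\perp xe^\perp=ex+e^\perp xe$, we have $\mu(t+2\tau(e),x)\le\mu(t,e^\perp xe^\perp)$. Take $T=2\tau(e)$.
\end{proof}

\subsection{Two inequalities}
For $2\le r<\infty$ and $z,u\in L_r(\M)$, we have (see \cite{BCL} and \cite[Section 5]{PX})
\begin{equation}\label{bcl}
\|z+u\|_r^2+\|z-u\|_r^2\le2\|z\|_r^2+2(r-1)\|u\|_r^2.
\end{equation}
Thus $L_r(\M)$ is uniformly smooth, and the norming functional $z^\#$ of $z\ne0$ depends norm continuously on $z$.

If $Z$ is a finite sum of independent random variables with values in $[0,b]$, then $\EE Z^2\le(\EE Z)^2+b\,\EE Z$. Together with H\"older's inequality $(\EE Z)^3\le(\EE\sqrt Z)^2\,\EE Z^2$, this gives
\begin{equation}\label{moment}
\EE Z\ge b\quad\Longrightarrow\quad \EE Z^2\le2(\EE Z)^2\ \mbox{ and }\ (\EE Z)^{1/2}\le\sqrt2\,\EE\sqrt Z.
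\end{equation}

\section{Decomposition of weakly null sequences}\label{decomp section}

Let $\ZI=\{j\in\mathbb Z:2^j\le\alpha\}$ and $\chi_j=\chi_{(0,2^j)}$. All sums over $j$ are restricted to $\ZI$. Let $\D$ be the cone of finite linear combinations of the $\chi_j$ with nonnegative coefficients. If $g\in\D$ and $\lambda\ge0$, then $\min\{g,\lambda\}$ and $(g-\lambda)_+$ belong to $\D$.

\begin{definition} Let $2\le q<\infty$. A $q$-system is a sequence of linear maps $U_k:{\rm span}\,\D\to L_1(\M)\cap\M$ such that
\begin{equation}\label{U1}
\|U_k\chi_j\|_\infty\le1,\qquad\|U_k\chi_j\|_1\le2^j,
\end{equation}
and, for all $g_k\in\D$ and all finitely supported $a$,
\begin{equation}\label{U2}
\Big\|\sum_ka_kU_kg_k\Big\|_r\le2\sqrt r\Big(\sum_k|a_k|^2\|g_k\|_r^2\Big)^{1/2},\qquad r\in\{2,q\}.
\end{equation}
\end{definition}

Condition \eqref{U1} means that $U_k\chi_j\prec\prec\chi_j$. Since $K(s,\cdot)$ is additive on $\D$, it follows that $U_kg\prec\prec g$ for $g\in\D$. In particular, $\|U_kg\|_r\le\|g\|_r$ for $1\le r\le\infty$.

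\begin{proposition}\label{decomp} Let $2\le q<\infty$. If $\alpha=\infty$, assume that $\varphi$ is unbounded. For every weakly null sequence in the unit ball of $E(\M)$, there are a subsequence $(x_k)$, a $q$-system $(U_k)$ and an increasing sequence $(f_N)\subset\D$ such that
\begin{enumerate}[{\rm (i)}]
\item $\|f_N\|_E\le4$ for all $N$;
\item $y_k:=U_kf_k$ equals $U_kf_N$ for every $N\ge k$;
\item $x_k-y_k\to0$ in $Y$, where $Y=L_1(\M)$ if $E\subset L_1(I)$, and $Y=L_1(\M)+\M$ otherwise.
\end{enumerate}
\end{proposition}
\begin{proof}
Denote the given sequence by $(x_k)$. Let $x_k=w_k|x_k|$ be the polar decomposition, and set $m_{k,j}=\mu(2^j,x_k)$,
$$b_{k,j}=m_{k,j-1}-m_{k,j},\qquad x_{k,j}=w_k\big(\min\{|x_k|,m_{k,j-1}\}-\min\{|x_k|,m_{k,j}\}\big).$$
We have $\|x_{k,j}\|_\infty\le b_{k,j}$, and the support of $x_{k,j}$ has trace at most $2^j$. Hence $x_{k,j}=b_{k,j}v_{k,j}$ with
$$v_{k,j}\in B_j:=\{v:\ \|v\|_\infty\le1,\ \|v\|_1\le2^j\}.$$
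The set $B_j$ is absolutely convex, closed and bounded in the reflexive space $(L_2\cap L_q)(\M)$. By a diagonal argument we may assume that, for each $j$, we have $b_{k,j}\to b_j$ and $v_{k,j}\to v_j\in B_j$ weakly in this space. Put
$$u_{k,j}=\tfrac12(v_{k,j}-v_j)\in B_j,\qquad f_N=2\sum_{|j|\le N}b_j\chi_j.$$
Since $\sum_jb_{k,j}\chi_j\le\sigma_2\mu(x_k)$, assertion (i) holds.

Next, consider
$$\rho_{k,N}:=x_k-\sum_{|j|\le N}x_{k,j}=w_k(|x_k|-m_{k,-N-1})_++w_k\min\{|x_k|,m_{k,N}\}.$$
The first summand has $L_1$-norm at most $K(2^{-N-1},x_k)$. The second vanishes if $\alpha=1$. If $\alpha=\infty$, its uniform norm is at most $1/\varphi(2^N)$ and its $L_1$-norm is at most $2\int_{2^{N-1}}^\infty\mu(x_k)$. By Lemma \ref{compact},
$$\varepsilon_N:=\sup_k\|\rho_{k,N}\|_Y\to0.$$
Let $z_N=\sum_{|j|\le N}b_jv_j$. For $z\in L_1(\M)\cap\M$ we have $\tau(x_kz)\to0$, so that $\tau(z_Nz)=-\lim_k\tau(\rho_{k,N}z)$. These functionals norm $Y$, and therefore $\|z_N\|_Y\le\varepsilon_N$.

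We now choose $n_1<n_2<\cdots$ inductively and define
$$U_k\chi_j=u_{n_k,j}\ \mbox{ for }|j|\le k,\qquad U_k\chi_j=0\ \mbox{ for }|j|>k.$$
Then (ii) is immediate. Let $W$ be the span of the ranges of $U_1,\dots,U_{k-1}$. It is finite dimensional, so for $r\in\{2,q\}$ the set $\{z^\#:0\ne z\in W\}$ is norm compact in $L_r(\M)^*$. As $u_{n,j}\to0$ weakly when $n\to\infty$, we can choose $n_k$ so large that
$$\sum_{|j|\le k}2^j|b_{n_k,j}-b_j|\le\frac1k,\qquad\sum_{|j|\le k}2^{-j/r}|z^\#(u_{n_k,j})|\le2^{-k}$$
for all such $z$ and both values of $r$. The first inequality gives (iii), because
$$x_{n_k}-U_kf_k=\rho_{n_k,k}+\sum_{|j|\le k}(b_{n_k,j}-b_j)v_{n_k,j}+z_k.$$

It remains to prove \eqref{U2}. If $g_k=\sum_j\gamma_j\chi_j\in\D$, then $\gamma_j\le2^{-j/r}\|g_k\|_r$. Set $u=a_kU_kg_k$ and $\theta=|a_k|\|g_k\|_r$. Then $\|u\|_r\le\theta$, and $|z^\#(u)|\le2^{-k}\theta$ for $0\ne z\in W$. Hence $\|z-u\|_r^2\ge\|z\|_r^2-2^{1-k}\|z\|_r\theta$ for $z\in W$, and \eqref{bcl} yields
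$$\|z+u\|_r^2\le(1+4^{-k})\|z\|_r^2+2r\theta^2.$$
Since $\prod_{k\ge1}(1+4^{-k})<2$, induction on $k$ gives \eqref{U2}.
\end{proof}

The next lemma is essentially known (see \cite{CDS}). We include the short proof.

\begin{lemma}\label{disjoint} Every sequence in $E(\M)$ which tends to zero in measure has a subsequence $(z_k)$ such that $\sum_k\|z_k-d_k\|_E<\infty$, where $(d_k)\subset E(\M)$ is isometrically equivalent to a disjoint sequence in $E$.
\end{lemma}
\begin{proof}
By spectral truncation and order continuity, we may assume that each $z_k$ is bounded and has support of finite trace. Using a spectral projection of $|z_k|$, write $z_k=h_k+l_k$, where $\|l_k\|_\infty\to0$ and the trace of the support of $h_k$ tends to $0$. Let $e_k$ (respectively, $e_k'$) be the supremum of the left and right supports of $h_k$ (respectively, $l_k$). Passing to a subsequence, we arrange that $\sum_k\tau(e_k)\le1$ and
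$$\|h_k\|_\infty\,\varphi\Big(\sum_{i>k}\tau(e_i)\Big)\le2^{-k},\qquad\|l_k\|_\infty\,\varphi\Big(1+\sum_{i<k}\tau(e_i')\Big)\le2^{-k}.$$
The projections
$$p_k=e_k\wedge\Big(\bigvee_{i>k}e_i\Big)^\perp,\qquad p_k'=e_k'\wedge\Big(\bigvee_ie_i\vee\bigvee_{i<k}e_i'\Big)^\perp,\qquad k\ge1,$$
are all mutually orthogonal. We have $h_k-p_kh_kp_k=(e_k-p_k)h_k+p_kh_k(e_k-p_k)$, and similarly for $l_k$. Since $\tau(e-e\wedge p^\perp)\le\tau(p)$ for any projections $e,p$, the operator $d_k=p_kh_kp_k+p_k'l_kp_k'$ satisfies $\|z_k-d_k\|_E\le2^{2-k}$. As $\sum_k\tau(p_k+p_k')\le\alpha$, there are disjoint $g_k\in E$ with $\mu(g_k)=\mu(d_k)$. Then $\mu(\sum a_kg_k)=\mu(\sum a_kd_k)$ for every finitely supported $a$.
\end{proof}

\begin{corollary}\label{reduction} In the setting of Proposition \ref{decomp}, suppose that
\begin{equation}\label{cesaro}
\inf_n\ \sup_{|A|=n}\ \frac1n\Big\|\sum_{k\in A}y_k\Big\|_E=0.
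\end{equation}
Then, along a further subsequence, $\sum_k\|x_k-y_k-d_k\|_E<\infty$, where $(d_k)$ is isometrically equivalent to a weakly null disjoint sequence in $E$.
\end{corollary}
\begin{proof}
By \eqref{cesaro}, no bounded functional has real part at least $1$ on infinitely many $y_k$. Thus $(y_k)$ is weakly null, and so is $(x_k-y_k)$. The latter sequence tends to zero in measure, so Lemma \ref{disjoint} applies.
\end{proof}

\section{The weak Banach--Saks property}\label{weak section}

We begin with the commutative sequences used in the necessity arguments. Let
$$\Omega=I\times(0,1)^{\mathbb N}\times\{-1,1\}^{\mathbb N},$$
with the product measure and coordinates $(t,(\omega_k),(r_k))$. This measure space is isomorphic to $I$, so $E(\Omega)$ is isometric to $E$. For a function $h$ on $I\times(0,1)$, set
$$T_kh=r_kh(t,\omega_k).$$
For $h\ge0$, put $h^{[m]}=\min\{h,m\}\chi_{\{t<m\}}$.

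\begin{lemma}\label{null} Let $0\le h\in F(I\times(0,1))$. If $\mu(\infty,h)=0$, or if $h$ depends only on $t$, then $(T_kh^{[k]})$ is weakly null in $E(\Omega)$. Consequently, $(T_kh)$ is weakly null for every $h\in E(I\times(0,1))$.
\end{lemma}
\begin{proof}
Let $w\in E^\times(\Omega)$. For fixed $m$, the functions $T_kh^{[m]}$ are uniformly bounded, orthogonal and supported in one set of finite measure. Hence $\int wT_kh^{[m]}\to0$. For $k\ge m$, the integral of $|wT_k(h^{[k]}-h^{[m]})|$ is at most $\int\mu(w)\mu(h-h^{[m]})$ in the first case, and at most $\int|w|(h-h^{[m]})$ in the second. Both bounds tend to $0$ as $m\to\infty$, by dominated convergence. The last assertion follows from order continuity and linearity.
\end{proof}

\begin{lemma}\label{max} Let $g\ge0$ be decreasing, let $T\le\alpha$ be finite, and suppose that $h(t,\omega)=\chi_{(0,T)}(t)g(T\omega)$ belongs to $E(I\times(0,1))$. Then
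$$\|\chi_{(0,T)}\mu(g\otimes a)\|_E\le2\big\|\max_k|a_k|h(t,\omega_k)\big\|_E.$$
\end{lemma}
\begin{proof}
Let $\lambda>0$ and $\delta_k=|\{|a_k|g>\lambda\}|$. The set where the maximum exceeds $\lambda$ has measure
$$T\Big(1-\prod_k\big(1-\min\{1,\delta_k/T\}\big)\Big)\ge\frac12\min\Big\{T,\sum_k\delta_k\Big\}.$$
It remains to use $\|\sigma_2\|\le2$.
\end{proof}

The upper estimate is provided by the following lemma.

\begin{lemma}\label{average} Let $(U_k)$ be a $2$-system, let $f\in\D$, and let $|A|=n$ and $L=\sqrt n$. Then
$$\frac1n\sum_{k\in A}U_kf\prec\prec2\Big(\sigma_{1/L}f+\frac1L\sigma_Lf\Big).$$
\end{lemma}
\begin{proof}
The norm $K(s,\cdot)$ is additive on nonnegative decreasing functions, so it suffices to take $f=\chi_j$. By \eqref{U1} and \eqref{U2},
$$K\Big(s,\frac1n\sum_{k\in A}U_k\chi_j\Big)\le\min\Big\{s,\ 2^j,\ \frac{\sqrt{8s2^j}}L\Big\}\le2\Big(\min\Big\{s,\frac{2^j}L\Big\}+\min\Big\{\frac sL,2^j\Big\}\Big).$$
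The last inequality is clear if $s\le2^j/L$ or $s\ge2^jL$. In the remaining range it follows from $2\sqrt{s2^j}\le s+2^j$. The expression in brackets is $K(s,\sigma_{1/L}\chi_j+L^{-1}\sigma_L\chi_j)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Taking $\M=L_\infty(I)$ shows that (ii) implies (i).

(i)$\Rightarrow$(iii). Only \eqref{dil} needs a proof. We first note that $E$ contains no weakly null sequence $(y_k)$ for which there are $\delta>0$ and $m(1)<m(2)<\cdots$ with
\begin{equation}\label{bad}
\Big\|\sum_{k\in A}y_k\Big\|_E\ge\delta n\quad\mbox{whenever }|A|=n,\ \min A\ge m(n).
\end{equation}
Indeed, every subsequence $(z_i)$ of $(y_{m(n)})$ would satisfy $\|\sum_{n<i\le2n}z_i\|_E\ge\delta n$, which is incompatible with \eqref{wbs}.

Let $0\le f\in F$ be decreasing, and let $|A|=n$ and $\min A\ge m$. We consider three sequences.

First, $y_k=r_kf^{[k]}(t)$ is weakly null by Lemma \ref{null}. Restricting to the set where $r_k=1$ for all $k\in A$, we get
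$$\Big\|\sum_{k\in A}y_k\Big\|_E\ge n\|\sigma_{2^{-n}}f^{[m]}\|_E.$$

Second, if $I_0=(0,1)$, let $h(t,\omega)=\chi_{(0,1)}(t)f(\omega)$ and $y_k=T_kh^{[k]}$. This sequence is also weakly null. Averaging $|\sum_{k\in A}y_k|$ over the signs and using Lemma \ref{max}, we get
$$\Big\|\sum_{k\in A}y_k\Big\|_E\ge\big\|\max_{k\in A}h^{[m]}(t,\omega_k)\big\|_E\ge\frac12\|\chi_{I_0}\sigma_nf^{[m]}\|_E.$$

Third, if $I_0=(0,\infty)$, let $y_k$ be copies of $f^{[k]}$ supported on disjoint sets $G_k\subset I$. Since $E\not\subset L_1$, every $w\in E^\times$ has $\mu(\infty,w)=0$. Therefore $\mu(w\chi_{G_k})\to0$ pointwise, and $|\int y_kw|\le\int f\mu(w\chi_{G_k})\to0$. So $(y_k)$ is weakly null, and
$$\Big\|\sum_{k\in A}y_k\Big\|_E\ge\|\chi_{I_0}\sigma_nf^{[m]}\|_E.$$

The quantity $\|\sigma_sf\|_F$ increases with $s$. The quantity $s^{-1}\|\chi_{I_0}\sigma_sf\|_F$ decreases with $s$, by monotonicity with respect to $\prec\prec$. Thus both limits in \eqref{dil} exist and are infima. If one of them were positive, then the Fatou property of $F$ and the relation $f^{[m]}\uparrow f$ would give \eqref{bad} for the corresponding sequence. This proves \eqref{dil}.

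(iii)$\Rightarrow$(ii). If $\alpha=\infty$, the first condition in \eqref{dil} shows that $1\notin F$, so $\varphi$ is unbounded. Apply Proposition \ref{decomp} with $q=2$ to a weakly null sequence in the unit ball of $E(\M)$. Let $f=\sup_Nf_N\in F$ and $y_A=|A|^{-1}\sum_{k\in A}y_k$. By Lemma \ref{average}, applied to $f_N$ with $N=\max A$,
\begin{equation}\label{head}
\sup_{|A|=n}\|\chi_{I_0}\mu(y_A)\|_E\le2\|\sigma_{1/\sqrt n}f\|_F+\frac2{\sqrt n}\|\chi_{I_0}\sigma_{\sqrt n}f\|_F\longrightarrow0.
\end{equation}
We claim that $\sup_{|A|=n}\|y_A\|_E\to0$. This is \eqref{head} if $I_0=I$. Otherwise $\alpha=\infty$ and $E\subset L_1$, so $(y_k)$ is weakly null in $L_1(\M)$ by Proposition \ref{decomp}(iii). Given $\varepsilon>0$, Lemma \ref{compact}(ii) provides $T\ge1$ with
$$\|y_A\|_1\le K(T,y_A)+\varepsilon\le TK(1,y_A)+\varepsilon.$$
By \eqref{head}, we get $\sup_{|A|=n}\|y_A\|_1\to0$. Both the $L_1$-norm and the $L_\infty$-norm of $\mu(y_A)\chi_{[1,\infty)}$ are at most $\|y_A\|_1$, and the claim follows.

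Corollary \ref{reduction} now applies. By the disjoint weak Banach--Saks property, $(d_k)$ has a subsequence satisfying \eqref{wbs}. By the claim, the corresponding subsequence of $(x_k)$ satisfies \eqref{wbs} too.
\end{proof}

\begin{remark}\label{fatou} Conditions \eqref{dil} hold for bounded $f$ with bounded support. Indeed, $\varphi(0+)=0$, and $\varphi(s)/s\to0$ as $s\to\infty$ when $E\not\subset L_1$. By density, they hold for all decreasing $0\le f\in E$. They are therefore automatic when $E=E^{\times\times}$.
\end{remark}

\section{Banach--Saks estimates with an arbitrary rate}\label{rate section}

The first lemma extracts uniform constants from our hypotheses.

\begin{lemma}\label{uniform}
\begin{enumerate}[{\rm (i)}]
\item We always have $\|\sigma_n\|\le2\beta_E(n)$.
\item If $E$ has $(BS_\psi)$ and $\inf_n\psi(n)/n=0$, then $q_E<\infty$ and $\beta_E(n)=O(\psi(n))$.
\item If $E$ has $(S_p)$, then $\|f\otimes a\|_E\lesssim\|a\|_p\|f\|_E$.
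\end{enumerate}
\end{lemma}
\begin{proof}
Assertion (i) follows from Lemma \ref{max} with $a_1=\dots=a_n=1$. Here $\mu(h)=g\chi_{(0,T)}$, and we take $T=1$ if $\alpha=1$ and let $T\to\infty$ otherwise.

For $h\in E(I\times(0,1))$, the sequence $(T_kh)$ is weakly null and has the same joint distribution as each of its subsequences. Under the hypothesis of (ii), we thus have $\|\sum_{k\le n}T_kh\|_E=O(\psi(n))$ for each $h$. By the uniform boundedness principle,
$$\Big\|\sum_{k=1}^nT_kh\Big\|_E\le C\psi(n)\|h\|_E.$$
Averaging the modulus over the signs and using the Khintchine inequality, we obtain $\beta_E(n)=O(\psi(n))$. Taking $h$ independent of $\omega$, we obtain $n\|\sigma_{2^{-n}}\|\le C\psi(n)$. Hence $\|\sigma_{2^{-n}}\|<1$ for some $n$.

Under the hypothesis of (iii), the same argument gives $\|\sum a_kT_kh\|_E\le C\|a\|_p\|h\|_E$. Average over the signs and apply Lemma \ref{max} as in (i).
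\end{proof}

Suppose now that $q_E<\infty$, and fix a finite $q>\max\{2,q_E\}$. For $f\in\D$, the function
$$Rf(t)=\sum_{i\ge0}2^{i/q}f(2^it)$$
is decreasing and dominates $f$. Since $q>q_E$, we have $\|Rf\|_E\lesssim\|f\|_E$. Splitting $(s,\infty)$ into the intervals $(2^is,2^{i+1}s]$ gives
\begin{equation}\label{tail}
\|\min\{f,f(s)\}\|_q\le2s^{1/q}Rf(s),\qquad s>0.
\end{equation}

The next lemma says that the $L_2$-mass of a sum of $2^l$ terms on an interval of dyadic scales comes from the same interval, enlarged by $l$ scales.

\begin{lemma}\label{interval} Let $(U_k)$ be a $q$-system, let $l\ge0$ be an integer, let $|A|\le2^l$ and let $f\in\D$. Put $V=2^{-l/2}\sum_{k\in A}U_k$, $g=Rf+f^{**}$ and
$$s_i=2^{-i}K(2^i,Vf)^2,\qquad t_j=2^jg(2^j)^2.$$
There is a constant $C_q$ such that, for all $m\le m'$ in $\ZI$,
$$\sum_{i=m}^{m'}s_i\le C_q\sum_{j=m-l}^{m'}t_j.$$
\end{lemma}
\begin{proof}
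Let $u=2^{m-l}$ and $v=2^{m'}$. Write $f=g_1+g_2+g_3$, where
$$g_1=(f-f(u))_+,\quad g_2=(\min\{f,f(u)\}-f(v))_+,\quad g_3=\min\{f,f(v)\}.$$
These functions belong to $\D$. We have $\|Vg_1\|_1\le2^{l/2}\|g_1\|_1\le2^{l/2}ug(u)$, so that
$$\sum_{i\ge m}2^{-i}K(2^i,Vg_1)^2\le2^{1-m}2^lu^2g(u)^2=2t_{m-l}.$$
By Hardy's inequality and \eqref{U2},
$$\sum_i2^{-i}K(2^i,Vg_2)^2\le8\|Vg_2\|_2^2\lesssim uf(u)^2+\int_u^vf^2\le2\sum_{j=m-l}^{m'}t_j.$$
Finally, \eqref{U2} and \eqref{tail} give $\|Vg_3\|_q\lesssim v^{1/q}g(v)$. Since $q>2$,
$$\sum_{i\le m'}2^{-i}K(2^i,Vg_3)^2\lesssim\sum_{i\le m'}2^{i(1-2/q)}v^{2/q}g(v)^2\lesssim t_{m'}.$$
Adding the three estimates completes the proof.
\end{proof}

We now build a commutative sequence which moves mass between scales in the same way.

\begin{proposition}\label{transfer} Let $1<p_E\le q_E<\infty$ and let $(U_k)$ be a $q$-system. Then
$$\Big\|\sum_{k\in A}U_kf\Big\|_E\lesssim\beta_E(|A|)\|f\|_E,\qquad f\in\D.$$
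\end{proposition}
\begin{proof}
The sequence $\beta_E$ is increasing. Splitting $A$ into two parts, we see that it suffices to prove the bound $\beta_E(n)\|f\|_E$ when $|A|\le n=2^l$. We use the notation of Lemma \ref{interval}. Note that $\|g\|_E\lesssim\|f\|_E$.

Fix a finite set $Q\subset\ZI$, and join $m\in Q$ to $j\in\ZI$ if $m-l\le j\le m$. For $B\subset Q$, the set $N(B)$ of neighbours of $B$ is a disjoint union of maximal integer intervals $[m-l,m']$ with $m\le m'$ in $B$. The corresponding intervals $[m,m']$ cover $B$. Lemma \ref{interval} therefore gives
$$\sum_{m\in B}s_m\le C_q\sum_{j\in N(B)}t_j.$$
By the weighted Hall theorem (equivalently, the max-flow min-cut theorem), there are numbers $\pi_{jm}\ge0$, vanishing unless $m-l\le j\le m$, such that
$$\sum_{m\in Q}\pi_{jm}\le1,\qquad s_m\le C_q\sum_j\pi_{jm}t_j.$$

Let $J_m=(2^{m-1},2^m)$. For each $m\in Q$, choose disjoint sets $G_{jm}\subset(0,1)$, $m-l\le j\le m$, of measure $\pi_{jm}2^{j-m-1}$. This is possible because these numbers add up to less than $1$. Define $h=g(2^j)$ on $J_m\times G_{jm}$, and $h=0$ elsewhere. For fixed $j$, the union of the sets $J_m\times G_{jm}$ has measure at most $2^{j-2}\le|J_j|$, and $g\ge g(2^j)$ on $J_j\subset I$. Consequently, $\|h\|_E\le\|g\|_E$.

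Fix $t\in J_m$ with $m\in Q$, and let $Z_t=\sum_{k=1}^nh(t,\omega_k)^2$. Then
$$\EE Z_t=n2^{-m-1}\sum_j\pi_{jm}t_j\gtrsim n2^{-m}s_m\ge\frac n4\,\mu(t,Vf)^2.$$
The summands of $Z_t$ are independent and bounded by $g(2^{m-l})^2\le g(t/n)^2$. Hence, by \eqref{moment},
$$\mu\Big(t,\sum_{k\in A}U_kf\Big)\lesssim(\EE Z_t)^{1/2}\le\sqrt2\,\EE\sqrt{Z_t}+\sigma_ng(t).$$
By the definition of $\beta_E$ and Lemma \ref{uniform}(i), the right hand side has norm at most $4\beta_E(n)\|g\|_E$ as a function of $t\in I$. It remains to let $Q$ increase to $\ZI$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Clearly (ii) implies (i), and (i) implies (iii) by Lemma \ref{uniform}(ii).

Assume (iii). By Lemma \ref{uniform}(i), we have $\|\sigma_n\|<n$ for some $n$, so $p_E>1$. Apply Proposition \ref{decomp} to a weakly null sequence in the unit ball of $E(\M)$. Proposition \ref{transfer}, applied to $f_N$ with $N=\max A$, gives
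$$\sup_{|A|=n}\Big\|\sum_{k\in A}y_k\Big\|_E=O(\psi(n)).$$
In particular, \eqref{cesaro} holds. Now use Corollary \ref{reduction} and apply disjoint $(BS_\psi)$ to $(d_k)$.
\end{proof}

\section{The $p$-Banach--Saks property and property $(S_p)$}\label{power section}

In the next two lemmas, $q_E<\infty$, the exponent $q$ and the operator $R$ are as in Section \ref{rate section}, and $(U_k)$ is a $q$-system. We fix $f\in\D$ and a finitely supported $a$, and put $S=\sum_ka_kU_kf$. Given $s>0$, we write
$$f'=(f-f(s))_+,\qquad S'=\sum_ka_kU_kf',\qquad S''=S-S'.$$
The function $f'$ is supported in $(0,s)$. By \eqref{U2} and \eqref{tail},
\begin{equation}\label{tail2}
\|S''\|_q\lesssim\|a\|_2\,s^{1/q}Rf(s).
\end{equation}

\begin{lemma}\label{two} We have $\mu(S)^2\prec\prec C\|a\|_2^2(Rf)^2$, where $C$ depends only on $q$.
\end{lemma}
\begin{proof}
By \eqref{U2} and \eqref{tail2},
\begin{align*}
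\Big(\int_0^s\mu(S)^2\Big)^{1/2}&\le\|S'\|_2+s^{1/2-1/q}\|S''\|_q\\
&\lesssim\|a\|_2\big(\|f'\|_2+s^{1/2}Rf(s)\big)\le2\|a\|_2\Big(\int_0^s(Rf)^2\Big)^{1/2}.\qedhere
\end{align*}
\end{proof}

For $p<2$ we absorb the $L_2$-term into a disjoint sum with random coefficients. This is a variant of the representation of Orlicz norms by expected maxima in \cite{GLSW}. Let $\xi_k\ge1$ be independent random variables with $\mathbb P(\xi_k>\lambda)=\min\{1,\lambda^{-2}\}$, and write $a\xi=(a_k\xi_k)$.

\begin{lemma}\label{random} We have $\|S\|_E\lesssim\EE\|f\otimes a\xi\|_E+\|a\|_2\|f\|_E$.
\end{lemma}
\begin{proof}
Fix $s>0$ and put $g_k=|a_k|f'$. If the measures of the supports of the $g_k$ add up to at most $s$, let $\lambda=0$. Otherwise, by continuity, there is $\lambda>0$ such that
$$\sum_k\int\min\{1,g_k^2/\lambda^2\}=s.$$
In both cases $\sum_k|\{g_k>\lambda\}|\le s$, and hence
$$\sum_k\|(g_k-\lambda)_+\|_1\le K(s,f\otimes a),\qquad\sum_k\|\min\{g_k,\lambda\}\|_2^2=\lambda^2s.$$
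Split $S'$ accordingly. We estimate the first part in $L_1$ by the triangle inequality, and the second in $L_2$ by \eqref{U2}. This gives
$$K(s,S')\lesssim K(s,f\otimes a)+\lambda s.$$

Suppose that $\lambda>0$ and let $Z=\sum_k|\{\xi_kg_k>\lambda\}|$. The summands are independent with values in $[0,s]$, and $\EE Z=s$. By \eqref{moment}, $\EE Z^2\le2s^2$. Therefore
$$\EE K(s,f\otimes a\xi)\ge\lambda\,\EE\min\{s,Z\}\ge\lambda\,\EE\Big(Z-\frac{Z^2}{4s}\Big)\ge\frac{\lambda s}2.$$
Also $K(s,f\otimes a)\le K(s,f\otimes a\xi)$, since $\xi_k\ge1$. Together with \eqref{tail2}, we obtain
$$K(s,S)\lesssim\EE K(s,f\otimes a\xi)+\|a\|_2K(s,Rf),\qquad s>0.$$
Every nonnegative decreasing function is a monotone limit of positive combinations of the functions $\chi_{(0,s)}$. The assertion now follows from \eqref{dual}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main3}]
As before, (ii) implies (i).

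(i)$\Rightarrow$(iii). Since $(S_p)$ implies the $p$-Banach--Saks property, Lemma \ref{uniform} gives $q_E<\infty$ in all cases. It also gives (a) and (b).

Let $p=2$, so that $\beta_E(n)\le C\sqrt n$. Let $h\ge0$ be bounded and vanish for large $t$. The strong law of large numbers and order continuity give
\begin{equation}\label{lln}
\Big\|\Big(\int_0^1h(\cdot,\omega)^2d\omega\Big)^{1/2}\Big\|_E\le C\|h\|_E.
\end{equation}
To prove (c), we may assume that $f,g$ are nonnegative and decreasing. Let $0<\theta<1$, and let $0\le g_0\le g$ be a decreasing step function with bounded support and finitely many jumps, all at dyadic rationals. There is a function $f_0\le f$ of the same kind with $\theta g_0^2\prec\prec f_0^2$. Indeed, by concavity of $K(\cdot,f_0^2)$, this relation needs to be checked only at the finitely many endpoints of the steps of $g_0$.

Regard $f_0$ and $g_0$ as vectors indexed by the cells of a common finite grid. By the Hardy--Littlewood--P\'olya and Birkhoff theorems, $\theta g_0^2$ is dominated by a convex combination of permutations of $f_0^2$. Let $h(\cdot,\omega)$ run through the corresponding permutations of $f_0$, with the corresponding probabilities. Then $\mu(h)=\mu(f_0)$, and \eqref{lln} gives $\theta^{1/2}\|g_0\|_E\le C\|f\|_E$. Letting $\theta\to1$ and $g_0\uparrow g$ proves (c).

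(iii)$\Rightarrow$(ii). Apply Proposition \ref{decomp} to a weakly null sequence in the unit ball of $E(\M)$. For finitely supported $a$, we have $\sum a_ky_k=\sum a_kU_kf$, where $f=f_N$ with $N$ large and $\|f\|_E\le4$. We claim that
\begin{equation}\label{upper}
\Big\|\sum_ka_ky_k\Big\|_E\lesssim\|a\|_p,
\end{equation}
for all $a$ in cases (b) and (c), and for all $a=\chi_A$ in case (a).

In case (c), this follows from Lemma \ref{two}. In case (b), it follows from Lemma \ref{random}, because $\|a\|_2\le\|a\|_p$ and
$$\EE\|a\xi\|_p\le(\EE\xi_1^p)^{1/p}\|a\|_p,$$
where $\EE\xi_1^p<\infty$ as $p<2$. In case (a), the triangle inequality gives
$$\|f\otimes a\xi\|_E\le\int_0^\infty\|f\otimes\chi_{\{k\in A:\,\xi_k>\lambda\}}\|_E\,d\lambda\lesssim\int_0^\infty|\{k\in A:\xi_k>\lambda\}|^{1/p}d\lambda.$$
By Jensen's inequality, the expectation of the last integral is at most
$$|A|^{1/p}\int_0^\infty\min\{1,\lambda^{-2/p}\}\,d\lambda\lesssim|A|^{1/p}.$$
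So Lemma \ref{random} again gives \eqref{upper}.

Since $p>1$, estimate \eqref{upper} implies \eqref{cesaro}. We conclude by using Corollary \ref{reduction} and applying disjoint $\mathcal P$ to $(d_k)$.
\end{proof}

\begin{remark} In \cite{LPS}, the $p$-Banach--Saks estimate is required for all further subsequences of the chosen subsequence. Theorem \ref{main3} also holds with that convention, because \eqref{upper} is valid for all finite sets $A$.
\end{remark}

\section{The Banach--Saks index and examples}\label{examples}

In this section $\M$ is atomless and $\tau(1)=\alpha$, so that $E(\M)$ contains an isometric copy of $E$. The Banach--Saks index $\gamma(X)$ is the supremum of those $p\ge1$ for which $X$ has the $p$-Banach--Saks property \cite{SS}. Let $\gamma_d(E)$ be its disjoint version.

\begin{corollary} If $q_E=\infty$, then $\gamma(E(\M))=\gamma(E)=1$. Otherwise,
$$\gamma(E(\M))=\gamma(E)=\min\{2,\ p_E,\ \gamma_d(E)\}.$$
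\end{corollary}
\begin{proof}
By Theorem \ref{main2} and the inequality $\beta_E(n)\ge\sqrt n$, the two indices coincide and are at most $2$. Condition (a) of Theorem \ref{main3} holds for $p<p_E$ and fails for $p>p_E$. The assertion follows from that theorem.
\end{proof}

\begin{example} Let $1<p<2$, and suppose that $E$ satisfies an upper $p$-estimate for disjoint functions and that $q_E<\infty$. Then $E$ has disjoint $(S_p)$ and satisfies condition {\rm (b)}, so $E(\M)$ has $(S_p)$. This applies to the separable part of $L_{p,\infty}$, which contains $c_0$ and hence has neither the Fatou property nor nontrivial type.
\end{example}

Our last example has an optimal rate which is not a power when $r>2$.

\begin{example} Let $2\le r<\infty$. The Lorentz space $L_{2,r}(\M)$ has $(BS_\psi)$ if and only if
$$\sqrt n\,(\log2n)^{\frac12-\frac1r}=O(\psi(n)).$$
\end{example}
\begin{proof}
Let $E=L_{2,r}(I)$, so that $p_E=q_E=2$. Take $h(t,\omega)=\chi_{(0,1)}(t)\min\{\omega^{-1/2},\sqrt n\}$. Then $\|h\|_E\lesssim(\log2n)^{1/r}$. For $t<1$, the sum $\sum_{k\le n}h(t,\omega_k)^2$ has mean $n(1+\log n)$, and its summands are bounded by $n$. By \eqref{moment},
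$$\beta_E(n)\gtrsim\sqrt n\,(\log2n)^{\frac12-\frac1r}.$$
Necessity follows from Theorem \ref{main2}; it is trivial if $\inf_n\psi(n)/n>0$.

For sufficiency, use the notation of Lemma \ref{interval} and divide $\ZI$ into blocks of $l+1$ consecutive integers. On a block $[m,m']$, that lemma and H\"older's inequality give
$$\sum_{i=m}^{m'}s_i^{r/2}\le\Big(\sum_{i=m}^{m'}s_i\Big)^{r/2}\lesssim(2l+1)^{\frac r2-1}\sum_{j=m-l}^{m'}t_j^{r/2}.$$
Each $j$ occurs for at most two blocks. Hence
$$\|Vf\|_E^r\lesssim\sum_{i\in\ZI}s_i^{r/2}\lesssim(l+1)^{\frac r2-1}\|g\|_E^r\lesssim(l+1)^{\frac r2-1}\|f\|_E^r.$$
Thus every sum of $n$ of the elements $y_k$ from Proposition \ref{decomp} obeys the stated rate.

Finally, $\|f\|_E^2$ is equivalent to the norm of $\lambda\mapsto\lambda^2|\{|f|>\lambda\}|$ in $L_{r/2}(d\lambda/\lambda)$. Distribution functions add over disjoint sums, so $E$ satisfies an upper $2$-estimate. Corollary \ref{reduction} completes the proof.
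\end{proof}

\end{document}
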